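\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sg}{sg}
\newcommand{\eps}{\varepsilon}

\title{Colorings of $k$-sets with square-root discrepancy\\ on small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(m;\delta)$ be the least $N$ for which every 2-coloring of the $k$-subsets of an $N$-set has an $m$-set on which one color has density at least $(1+\delta)/2$. Pudl\'ak and R\"odl proved a tower-type lower bound on $R_k(k+n;2^{-\eps n})$ for a small constant $\eps$ and $n\geq c\log k$. We determine how small the discrepancy in such a bound can be. If $0<\eps\leq 1/2$, $n\geq 1$ and $k/n$ is large in terms of $\eps$, then
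\[
R_k\Bigl(k+n;\tbinom{k+n}{n}^{-1/2+\eps}\Bigr)>\tw_{\lfloor (k/n)^{\eps/2}\rfloor}(2).
\]
The exponent $1/2$ is optimal, since beyond it the Ramsey number is at most $2kn+k$. More generally, for $n\geq\log k$ and every $\delta$ we obtain a tower of height $\lfloor\delta^{2/n}k/(200n)\rfloor$. We also give an explicit 2-coloring that attains the bound of Pudl\'ak and R\"odl without the assumption $n\geq c\log k$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, if the $k$-subsets of a large enough set are colored with two colors, then some $m$-set has all its $k$-subsets in one color. The least size $R_k(m)$ that forces this is at most a tower of exponentials of height about $k$~\cite{erdos-rado}, and the stepping-up lemma~\cite{ehr} gives a lower bound of nearly the same height when $m$ is large. Towers are denoted as usual: $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.

One may ask only for an $m$-set on which the colors are out of balance. For $0<\delta\leq 1$, let $R_k(m;\delta)$ be the least $N$ for which every 2-coloring of the $k$-subsets of an $N$-set has an $m$-set containing at least $\frac{1+\delta}{2}\binom mk$ $k$-subsets of one color. Pudl\'ak and R\"odl~\cite{pr} showed that towers persist for exponentially small $\delta$. For suitable constants $c,\eps>0$, large $k$, and $n$ between $c\log k$ and a constant fraction of $k$, they proved
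\begin{equation}\label{e-pr}
R_k(k+n;2^{-\eps n})\geq \tw_{\lfloor k/n\rfloor}(2).
\end{equation}
On a single $(k+n)$-set, a random coloring has relative discrepancy about $\binom{k+n}{n}^{-1/2}\leq (n/k)^{n/2}$, which is far below $2^{-\eps n}$ when $n=o(k)$. We show that nearly this much cancellation is possible on \emph{all} $(k+n)$-subsets of a set of tower size.

\begin{theorem}\label{t-main}
Let $k,n,h$ be positive integers with $3nh\leq k$, and let $0<\delta\leq 1$ satisfy
\[
\delta^2\ \geq\ \frac{(100h)^{n+1}\log k}{\binom{k+n}{n}}.
\]
Then $R_k(k+n;\delta)>\tw_h(2)$.
\end{theorem}

\begin{corollary}\label{c-main}\leavevmode
\begin{enumerate}
\item[(a)] If $n\geq\log k$, $0<\delta\leq 1$ and $h=\lfloor \delta^{2/n}k/(200n)\rfloor\geq 1$, then $R_k(k+n;\delta)>\tw_h(2)$.
\item[(b)] For every $0<\eps\leq 1/2$ there is $K$ such that, for all $n\geq 1$ and $k\geq Kn$,
\[
R_k\Bigl(k+n;\tbinom{k+n}{n}^{-1/2+\eps}\Bigr)>\tw_{\lfloor (k/n)^{\eps/2}\rfloor}(2).
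\]
\end{enumerate}
\end{corollary}

Part (a) contains \eqref{e-pr}; see Section~\ref{s-deduce}. Part (b) cannot hold with any constant larger than $1/2$, for any value of $n$. This is shown by the next proposition, a standard consequence of the theory of inclusion matrices.

\begin{proposition}\label{p-upper}
For all $k,n\geq 1$,\quad $R_k\bigl(k+n;\bigl(2\binom{k+n}{n}\bigr)^{-1/2}\bigr)\leq 2kn+k$.
\end{proposition}

Thus, in the whole range $1\leq n=o(k)$, the function $R_k(k+n;\delta)$ passes from polynomial size to towers of unbounded height at $\delta=\binom{k+n}{n}^{-1/2+o(1)}$. For example, on $\tw_h(2)$ points we can make the two color classes in every $(k+1)$-set differ by $O(h\sqrt{k\log k})$, whereas a difference of $\sqrt{k/2}$ is unavoidable already on $3k$ points.

The study of unbalanced sets in colored hypergraphs goes back to Erd\H os and Spencer~\cite{erdos-spencer}, who considered fixed $k$. For $m$ close to $k$, the papers that followed~\cite{pr} treat the case $\delta=1$. Pudl\'ak, R\"odl and Wesley~\cite{prw} obtained a tower of height about $k/4$ for $R_k(k+1)$, and Bai, Du, Hu, Liu and Wang~\cite{bai} raised the height to about $k/2$. For $\delta$ much smaller than $2^{-n}$ we know of no published tower-type bound.

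The coloring behind Theorem~\ref{t-main}, like the one behind \eqref{e-pr}, has a random ingredient. The explicit coloring in~\cite{pr} needs an odd number of colors and reaches heights below $k^{1/7}$. In Section~\ref{s-explicit} we define an explicit 2-coloring on $\tw_h(2)$ points with relative discrepancy at most $(Cnh/k)^{n/6}$, for all $n\geq 1$. It yields \eqref{e-pr} as soon as $n$ exceeds an absolute constant.

Two ideas are taken from~\cite{pr}: composing a structured map with a random one, and telling $k$-sets apart by blocks in a shift position. Our structured map iterates the function used in the stepping-up lemma. Single steps of this kind appear in the extractors of Cohen and Shinkar~\cite{cohen-shinkar} and of Pudl\'ak and R\"odl~\cite{pr-extractors}. There are two new points. First, we count collisions among all $k$-subsets, without discarding an exceptional part. Second, the iterated map admits an application of the local lemma, which is what allows $n$ to be small.

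\section{Preliminaries}

We write $\binom Sk$ for the family of $k$-subsets of $S$, and $[q]=\{1,\dots,q\}$. Elements of a set of integers are listed in increasing order, and the \emph{rank} of an element is its place in this list. The symbol $\log$ denotes the binary logarithm. Two $l$-sets are in a \emph{shift position} if they arise from one $(l+1)$-set by removing its least and its greatest element, respectively.

\begin{definition}
Let $X$ be a uniformly random $k$-subset of $S$. For a coloring $\gamma$ of $k$-sets with colors in $[q]$, put
\[
\dist(\gamma,S)=\max_{A\subseteq[q]}\Bigl(\Pr[\gamma(X)\in A]-\frac{|A|}{q}\Bigr).
\]
If $q=2$, we identify the colors with $\pm1$ and call
$\disc(\gamma,S)=|\mathbb E\,\gamma(X)|=2\dist(\gamma,S)$
the \emph{relative discrepancy} of $\gamma$ on $S$.
\end{definition}

To prove $R_k(m;\delta)>N$, it suffices to color the $k$-subsets of an $N$-set so that $\disc(\gamma,S)<\delta$ for all $m$-sets $S$. A random $k$-subset of a larger set can be sampled by first sampling an $m$-subset, which gives the following.

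\begin{fact}\label{f-mono}
An upper bound on $\dist(\gamma,S)$ that holds for all $S$ of size $m$ holds for all larger $S$ as well. In particular, $R_k(m;\delta)$ is nondecreasing in $m$.
\end{fact}

Let $V_0=\{0\}$ and $V_h=\{0,1,\dots,\tw_h(2)-1\}$ for $h\geq 1$. For distinct nonnegative integers $a,b$, let $d(a,b)$ be the highest position, counted from $0$, in which their binary expansions differ. If $a,b\in V_h$, then $d(a,b)\in V_{h-1}$. We recall the two basic properties of this function:
\begin{equation}\label{e-d}
d(a,b)\neq d(b,c)\quad\text{and}\quad d(a,c)=\max\{d(a,b),d(b,c)\}\qquad\text{for } a<b<c.
\end{equation}

We need two probabilistic tools.

\begin{theorem}[Hoeffding's inequality~\cite{hoeffding}]\label{t-hoeffding}
Let $Z=\sum_i Z_i$, where the $Z_i$ are independent and $0\leq Z_i\leq \mu_i$. Then $\Pr[Z-\mathbb EZ\geq\eta]\leq\exp(-2\eta^2/\sum_i\mu_i^2)$ for $\eta>0$.
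\end{theorem}

\begin{theorem}[Local lemma~\cite{erdos-lovasz,alon-spencer}]\label{t-lll}
Consider finitely many events of probability at most $p$, each determined by a subset of a family of independent random variables. Suppose that each event shares a variable with at most $D$ events, itself included. If $epD\leq 1$, then with positive probability none of the events occurs.
\end{theorem}

\section{Proof of Theorem \ref{t-main}}

\subsection{Outline of the proof}

We prove a statement about colorings with an arbitrary number of colors.

\begin{theorem}\label{t-q}
Let $k,n,h$ be positive integers with $3nh\leq k$, and let $q\geq 2$. There is a coloring $\gamma:\binom{V_h}{k}\to[q]$ such that every $S\subseteq V_h$ with $|S|\geq k+n$ satisfies
\[
\dist(\gamma,S)^2<\frac{6\,(96h)^n\,(q+h\log k)}{\binom{k+n}{n}}.
\]
\end{theorem}

We assign to every set a \emph{type}, which describes the order relations among the values obtained by applying $d$ repeatedly. The color of a $k$-set is a random function of its type.

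Sets of size $h+2$ in a shift position have different types. From this we deduce that, inside any $(k+n)$-set $S$, a $k$-subset shares its type with at most $(48h)^n$ $k$-subsets on average. Hence the random coloring is very likely to be balanced on $S$.

For small $n$ there are too many types of $(k+n)$-sets for a union bound. However, the type of $S$ determines the types of its $k$-subsets, and it is itself determined by any one of them together with $O(nh\log k)$ further bits. This is exactly what the local lemma requires.

\paragraph{Parameters.} In Sections~\ref{s-types}--\ref{s-rest} we fix $k,n,h$ with $3nh\leq k$ and put
\[
m=k+n,\qquad M=\binom mk,\qquad l=h+2,\qquad t=\lfloor k/l\rfloor.
\]
Note that $l\leq 3h$, and so $ln\leq k$.

\subsection{Types of sets}\label{s-types}

For a finite set $X$ of nonnegative integers, let $X'=\{d(a,b): a,b\in X,\ a\neq b\}$. By \eqref{e-d}, every element of $X'$ is attained by a pair of consecutive elements of $X$. Put $X^{(0)}=X$ and $X^{(j+1)}=(X^{(j)})'$. If $X\subseteq V_h$, then $X^{(j)}\subseteq V_{h-j}$ for $j\leq h$, and $X^{(h+1)}=\emptyset$.

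\begin{definition}
We write $X\sim Y$ if $|X^{(j)}|=|Y^{(j)}|$ for all $j$, and the increasing bijections $\iota_j:X^{(j)}\to Y^{(j)}$ satisfy
\[
\iota_{j+1}(d(a,b))=d(\iota_j(a),\iota_j(b))\qquad\text{for all distinct } a,b\in X^{(j)}.
\]
The \emph{type} $\phi(X)$ is the class of $X$ under this equivalence relation.
\end{definition}

In other words, the type records the sizes of the sets $X^{(j)}$ and, for each pair of ranks in $X^{(j)}$, the rank in $X^{(j+1)}$ of the corresponding value of $d$. By \eqref{e-d}, it is enough to record this for consecutive ranks. Clearly $X\sim Y$ implies $X'\sim Y'$.

\begin{lemma}\label{l-sub}
If $X\sim Y$ and $A\subseteq X$, then $A\sim\iota_0(A)$.
\end{lemma}

\begin{proof}
By induction on $j$, the map $\iota_j$ sends $A^{(j)}$ onto $(\iota_0(A))^{(j)}$. Its restriction to $A^{(j)}$ is the increasing bijection between these sets, and the required identities are inherited.
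\end{proof}

\begin{lemma}\label{l-shift}
If two $(h+2)$-subsets of $V_h$ are in a shift position, then their types differ.
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is vacuous. Let $h\geq 1$ and $W=\{w_0,\dots,w_{h+2}\}\subseteq V_h$, and suppose that $W\setminus\{w_{h+2}\}\sim W\setminus\{w_0\}$. Put $d_i=d(w_{i-1},w_i)$ for $1\leq i\leq h+2$.

The increasing bijection $\iota_1$ sends $d_i$ to $d_{i+1}$ for $i\leq h+1$. Since $d_1\neq d_2$ by \eqref{e-d}, the sequence $d_1,\dots,d_{h+2}$ is strictly monotone. Hence $\{d_i:1\leq i\leq h+1\}$ and $\{d_i:2\leq i\leq h+2\}$ are $(h+1)$-subsets of $V_{h-1}$ in a shift position. They equal $(W\setminus\{w_{h+2}\})'$ and $(W\setminus\{w_0\})'$, so they have the same type. This contradicts the induction hypothesis.
\end{proof}

\begin{lemma}\label{l-ext}
Let $\sigma$ be a type of $k$-sets. The $m$-subsets of $V_h$ that contain a set of type $\sigma$ have at most $(m+1)^{3(h+1)n}$ different types.
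\end{lemma}

\begin{proof}
We add the $n$ elements one at a time. So let $X\subset Y\subseteq V_h$ with $|Y|=|X|+1\leq m$. It suffices to show that, given $\phi(X)$, there are at most $(m+1)^{3(h+1)}$ possibilities for $\phi(Y)$.

We have $X^{(j)}\subseteq Y^{(j)}$ for all $j$, and we claim that $|Y^{(j)}\setminus X^{(j)}|\leq 1$. If $Y^{(j)}=X^{(j)}$, the same equality holds for $j+1$. Suppose that $Y^{(j)}\setminus X^{(j)}=\{b\}$. An element of $Y^{(j+1)}\setminus X^{(j+1)}$ must be the value of $d$ on $b$ and a neighbor of $b$ in $Y^{(j)}$. If $b$ has two neighbors $a<b<c$, then by \eqref{e-d} one of the two values equals $d(a,c)\in X^{(j+1)}$. The claim follows by induction.

For each $j=0,\dots,h$, record three numbers: the rank in $Y^{(j)}$ of the new element $b$, and the ranks in $Y^{(j+1)}$ of the values of $d$ on $b$ and its left and right neighbor. Write $0$ for any of these that does not exist. All the numbers lie in $\{0,\dots,m\}$.

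Every other pair of consecutive elements of $Y^{(j)}$ lies in $X^{(j)}$. For such a pair, $\phi(X)$ gives the rank of the value of $d$ in $X^{(j+1)}$, and the record for $j+1$ converts it to a rank in $Y^{(j+1)}$. Thus $\phi(X)$ and the $3(h+1)$ recorded numbers determine $\phi(Y)$.
\end{proof}

\subsection{Splitting $\binom Sk$ into residue classes}\label{s-split}

Fix $S=\{s_1,\dots,s_m\}\subseteq V_h$. For $X=\{x_1,\dots,x_k\}\subseteq S$ and $u\in[n]$, let $g_u$ be the number of elements of $X$ that precede the $u$-th element of $S\setminus X$. This is a bijection between $\binom Sk$ and the integer sequences $0\leq g_1\leq\dots\leq g_n\leq k$, and
\begin{equation}\label{e-x}
x_a=s_{a+|\{u\,:\,g_u<a\}|}\qquad(1\leq a\leq k).
\end{equation}
Write $g_u=lp_u+r_u$ with $0\leq r_u<l$. Then $0\leq p_1\leq\dots\leq p_n\leq t$. We call $(p_1,\dots,p_n)$ the \emph{position sequence} of $X$. The sets $X$ with a given vector $r=(r_1,\dots,r_n)$ form the \emph{residue class} $\mathcal C_r$. There are at most $l^n$ residue classes, and within one class a set is determined by its position sequence.

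For $0\leq i<t$, the $i$-th \emph{block} of $X$ is $X_i=\{x_{il+1},\dots,x_{il+l}\}$. For $0\leq o\leq n$, put
\[
S[i,o]=\{s_{il+o+1},\dots,s_{il+o+l}\}.
\]
The following is immediate from \eqref{e-x}.

\begin{fact}\label{f-block}
If exactly $o$ terms of the position sequence of $X$ are less than $i$, and the other terms are greater than $i$, then $X_i=S[i,o]$.
\end{fact}

The sets $S[i,o]$ and $S[i,o+1]$ are in a shift position, so Lemma~\ref{l-shift} gives
\begin{equation}\label{e-diff}
S[i,o]\not\sim S[i,o+1]\qquad(0\leq o<n).
\end{equation}

\subsection{Counting pairs of the same type}

A pair of sets from one residue class is described by $2n$ positions. We show that if the two sets have the same type, then half of these positions nearly determine the other half.

\begin{lemma}\label{l-class}
Each residue class contains at most $8^n\binom{t+n}{n}$ ordered pairs $(X,Y)$ with $X\sim Y$.
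\end{lemma}

\begin{proof}
Given such a pair, merge the two position sequences into one sequence $z_1\leq\dots\leq z_{2n}$, putting terms from $X$ first in case of a tie. Let $\omega\in\{1,2\}^{2n}$ record which terms come from the first set and which from the second. The pair is determined by $\omega$ and $z$.

There are at most $4^n\binom{t+n}{n}$ choices for $\omega$ and $z_2,z_4,\dots,z_{2n}$. Fix one of them. It suffices to prove that, for each odd $v$, the term $z_v$ can take at most two values.

Suppose it can take three. Then there are pairs $X\sim Y$ and $\tilde X\sim\tilde Y$ that agree with the fixed data, with merged sequences $z$ and $\tilde z$, and there is an integer $i$ with
\[
z_v<i<\tilde z_v.
\]
In particular, $0\leq i<t$. Since $z_{v+1}=\tilde z_{v+1}>i$, the first $v$ terms of $z$ are less than $i$ and the rest are greater than $i$. Since $\tilde z_{v-1}=z_{v-1}<i$ when $v>1$, the first $v-1$ terms of $\tilde z$ are less than $i$ and the rest are greater than $i$.

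Assume $\omega_v=1$; the other case is symmetric. Let $o$ and $o'$ be the numbers of ones and twos among $\omega_1,\dots,\omega_{v-1}$. By Fact~\ref{f-block},
\[
X_i=S[i,o+1],\qquad \tilde X_i=S[i,o],\qquad Y_i=\tilde Y_i=S[i,o'].
\]
Lemma~\ref{l-sub} gives $X_i\sim Y_i$ and $\tilde X_i\sim\tilde Y_i$. Hence $S[i,o+1]\sim S[i,o]$, contrary to \eqref{e-diff}.
\end{proof}

\begin{corollary}\label{c-coll}
Let $\mu_S(\sigma)$ be the fraction of $k$-subsets of $S$ that have type $\sigma$. Then
\[
\sum_\sigma\mu_S(\sigma)^2\leq\frac{(48h)^n}{M}.
\]
\end{corollary}

\begin{proof}
Let $a_{r,\sigma}$ be the number of sets of type $\sigma$ in $\mathcal C_r$. By the Cauchy--Schwarz inequality and Lemma~\ref{l-class},
\[
M^2\sum_\sigma\mu_S(\sigma)^2=\sum_\sigma\Bigl(\sum_r a_{r,\sigma}\Bigr)^2
\leq l^n\sum_r\sum_\sigma a_{r,\sigma}^2\leq l^{2n}8^n\binom{t+n}{n}.
\]
As $lt\leq k$ and $ln\leq k$, we have $l^n\binom{t+n}{n}\leq (2k)^n/n!\leq 2^nM$. So the right-hand side is at most $(16l)^nM\leq(48h)^nM$.
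\end{proof}

\subsection{The coloring and the proof of Theorem \ref{t-q}}\label{s-rest}

For each type $\sigma$ of $k$-subsets of $V_h$, choose $\psi(\sigma)\in[q]$ uniformly and independently. Let $\gamma=\psi\circ\phi$. Define $\eta>0$ by
\[
\eta^2=6\,(96h)^n(q+h\log k)/M.
\]
For an $m$-set $S\subseteq V_h$, consider the event $\dist(\gamma,S)\geq\eta$. By Lemma~\ref{l-sub}, the distribution $\mu_S$, and therefore this event, depends only on $\tau=\phi(S)$. So we have a single event $E_\tau$ for each type $\tau$ of $m$-sets.

For $A\subseteq[q]$, the fraction of $k$-subsets of $S$ with color in $A$ is $\sum_\sigma\mu_S(\sigma)\mathbf 1[\psi(\sigma)\in A]$, and its expectation is $|A|/q$. Theorem~\ref{t-hoeffding} and Corollary~\ref{c-coll}, applied to each of the $2^q$ sets $A$, give
\[
\Pr[E_\tau]\leq 2^q\exp\bigl(-12\cdot 2^n(q+h\log k)\bigr)\leq\exp(-12\,nh\log k)=:p.
\]

The event $E_\tau$ is determined by at most $M\leq m^n$ of the variables $\psi(\sigma)$. By Lemma~\ref{l-ext}, each variable is involved in at most $(m+1)^{3(h+1)n}$ events. Thus $E_\tau$ shares a variable with at most $D=(m+1)^{(3h+4)n}$ events. Since $k\geq 3n$, we have $m+1\leq k^2$, and so
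\[
\ln D\leq 14\,nh\ln k\leq 10\,nh\log k.
\]
Hence $epD\leq 1$. By Theorem~\ref{t-lll}, there is a choice of $\psi$ for which no $E_\tau$ occurs. This proves the theorem for $|S|=m$, and Fact~\ref{f-mono} extends it to larger sets. \qed

\subsection{Proof of Theorem \ref{t-main} and Corollary \ref{c-main} from Theorem \ref{t-q}}\label{s-deduce}

Take $q=2$ in Theorem~\ref{t-q}. Since $2+h\log k\leq 3h\log k$, every $(k+n)$-set $S\subseteq V_h$ satisfies
\[
\disc(\gamma,S)^2<\frac{72\,(96h)^n\,h\log k}{\binom{k+n}{n}}\leq\frac{(100h)^{n+1}\log k}{\binom{k+n}{n}}\leq\delta^2.
\]
This proves Theorem~\ref{t-main}.

In both parts of Corollary~\ref{c-main} we use $\binom{k+n}{n}\geq(k/n)^n$. In part (a) we have $200nh\leq k$, so $100h\log k\leq 100hn\leq k\leq 2^n$. Therefore
\[
(100h)^{n+1}\log k\leq(200h)^n\leq\delta^2(k/n)^n,
\]
and Theorem~\ref{t-main} applies.

In part (b), put $x=k/n$ and $h=\lfloor x^{\eps/2}\rfloor$. For large $x$ we have $3nh\leq k$ and $\log k=\log n+\log x\leq n\log x\leq(2\log x)^n$. If moreover $2\cdot 10^4\log x\leq x^\eps$, then
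\[
(100h)^{n+1}\log k\leq(100h)^{2n}(2\log x)^n\leq x^{2\eps n}\leq\binom{k+n}{n}^{2\eps},
\]
and again Theorem~\ref{t-main} applies. \qed

\medskip
To recover \eqref{e-pr}, apply part (a) with $n'=\lfloor n/800\rfloor$ in place of $n$ and with $\delta=2^{-n'}$. The height is $\lfloor k/(800n')\rfloor\geq\lfloor k/n\rfloor$, and Fact~\ref{f-mono} lets us pass from $k+n'$ to $k+n$.

\section{An explicit construction}\label{s-explicit}

\begin{theorem}\label{t-explicit}
There is an absolute constant $C$ such that, for all positive integers $k,n,h$, one can explicitly define $\rho:\binom{V_h}{k}\to\{-1,1\}$ with
\[
\disc(\rho,S)\leq\Bigl(\frac{Cnh}{k}\Bigr)^{n/6}
\]
for every $S\subseteq V_h$ of size at least $k+n$.
\end{theorem}

Taking $h=\lfloor k/n\rfloor$ and replacing $n$ by $\lfloor n/(64C)\rfloor$, we obtain \eqref{e-pr} for $n_0\leq n\leq k$, where $n_0$ is an absolute constant.

The word ``explicit'' has the same meaning as in~\cite{pr}: the coloring is given by a direct rule in terms of the following one.

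\begin{lemma}[Pudl\'ak and R\"odl~\cite{pr}]\label{l-kappa}
Let $l\geq 5$ and $N\leq 4\tw_{l-4}(2)$. There is an explicit coloring $\kappa$ of the $l$-subsets of an ordered $N$-set with colors $1,2,3$ in which sets in a shift position get different colors.
\end{lemma}

\paragraph{Parameters.} In this section $l=h+4$, and $\kappa$ is the coloring of $\binom{V_h}{l}$ from Lemma~\ref{l-kappa}. Put $x=k/(2ln)$. We may assume $x\geq 1$, because otherwise the bound is trivial for $C\geq 10$. Let $T=2^s$ be the power of two with $x^{1/6}<T\leq 2x^{1/6}$, and put
\[
w=2lT^2,\qquad L=T^2w,\qquad B=\lfloor k/L\rfloor.
\]

The first step replaces the three colors of $\kappa$ by points of the circle $\mathbb R/\mathbb Z$, in such a way that a shift always makes half a turn or slightly more. The repeated thinning of marked terms in the proof is the ruling set construction of Cole and Vishkin~\cite{cole-vishkin}.

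\begin{lemma}\label{l-circle}
There is an explicit map $\alpha:\binom{V_h}{w}\to\mathbb R/\mathbb Z$ such that, for all $y_1<\dots<y_{w+1}$ in $V_h$,
\[
\alpha(\{y_2,\dots,y_{w+1}\})-\alpha(\{y_1,\dots,y_w\})\in\Bigl[\frac12,\frac12+\frac1{2T}\Bigr]\pmod 1.
\]
\end{lemma}

\begin{proof}
Let $r_j=l(4^j-1)/3$. A term of an increasing sequence in $V_h$ is \emph{$j$-inner} if it has at least $r_j$ terms on each side. We declare some $j$-inner terms to be \emph{$j$-marked}, so that:
\begin{enumerate}
\item whether a term is $j$-marked depends only on that term and the $r_j$ terms on each side of it;
\item the positions of two $j$-marked terms differ by at least $2^j$;
\item among any $4^j$ consecutive $j$-inner terms, one is $j$-marked.
\end{enumerate}

All terms are $0$-marked. Given the $j$-marked terms $z_1<z_2<\cdots$, give $z_i$ the color $\kappa(\{z_i,\dots,z_{i+l-1}\})$ whenever this is defined. Consecutive colors differ. A $(j+1)$-inner term is $(j+1)$-marked if it is some $z_i$ whose color exceeds the colors of $z_{i-1}$ and $z_{i+1}$.

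Since $r_{j+1}=r_j+l4^j$, properties 1 and 3 for $j$ show that, when $z_i$ is $(j+1)$-inner, the terms $z_{i-1},\dots,z_{i+l}$ exist and can be found from the $r_{j+1}$ terms on each side of $z_i$. This gives property 1 for $j+1$. Local maxima are not adjacent, which gives property 2. Finally, $4^{j+1}$ consecutive $(j+1)$-inner terms contain four consecutive terms $z_i$. Suppose none of these is a local maximum. Together with their two neighbors, they then give six colors that first strictly decrease and then strictly increase, one of the two parts possibly being trivial. With three colors this is impossible, so property 3 holds.

Now consider a $w$-set and its position $i=r_s+4^s+1$. Since $w\geq 2(r_s+4^s)+1$, there are a last $s$-marked position $a\leq i$ and a first $s$-marked position $b>i$. Put $g=b-a\geq T$, and let the value of $\alpha$ be
\[
(i-a)\,\frac{\lceil g/2\rceil}{g}\pmod 1.
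\]
By property 1, shifting the $w$-set amounts to moving $i$ one step to the right among the same marks. If $i+1<b$, this adds $\lceil g/2\rceil/g$ to the value. If $i+1=b$, the new value is $0$, which again means adding $\lceil g/2\rceil/g$ modulo $1$. It remains to note that $\frac12\leq\lceil g/2\rceil/g\leq\frac12+\frac1{2T}$.
\end{proof}

Define $\sg:\mathbb R/\mathbb Z\to\{-1,1\}$ to be $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Cut an $L$-set $Y$ into $T$ consecutive segments of $Tw$ elements, numbered $0,\dots,T-1$. The first $w$ elements of segment $i$ form the \emph{window} $A_i$. Put
\[
\Phi(Y)=\sum_{i=0}^{T-1}\alpha(A_i),\qquad\pi(Y)=\sg\Phi(Y).
\]

\begin{lemma}\label{l-one}
Let $W\subseteq V_h$ have $L+1$ elements, and let $Y_j$ be $W$ without its element of rank $j+1$. Then
\[
\Bigl|\sum_{j=0}^{L-1}\pi(Y_j)\Bigr|\leq\frac{3L}{T}.
\]
\end{lemma}

\begin{proof}
Write $j=iTw+r$ with $0\leq i<T$ and $0\leq r<Tw$. The terms with $r<w$ contribute at most $Tw$ in absolute value.

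If $r\geq w$, then the windows $0,\dots,i$ of $Y_j$ occupy the same ranks in $W$ as in $Y_j$, and the later windows are shifted by one. So $\Phi(Y_j)$ has a value $\Phi_i$ that does not depend on $r$. The sums $\Phi_{i-1}$ and $\Phi_i$ differ only in window $i$, and Lemma~\ref{l-circle} gives $\Phi_{i-1}-\Phi_i\in[\frac12,\frac12+\frac1{2T}]$ modulo $1$.

Hence the points $\Phi_i+i/2$, for $i=0,\dots,T-1$, move in one direction along an arc of length less than $\frac12$. It follows that $(-1)^i\sg\Phi_i=\sg(\Phi_i+i/2)$ changes sign at most once. So $\sum_i\sg\Phi_i$ consists of at most two alternating sums and has absolute value at most $2$. The whole sum is therefore at most $Tw+2Tw=3L/T$ in absolute value.
\end{proof}

We can now define the coloring. For $X=\{x_1,\dots,x_k\}$, let $X_i=\{x_{iL+1},\dots,x_{iL+L}\}$ and
\[
\rho(X)=\prod_{i=0}^{B-1}\pi(X_i).
\]

\begin{proof}[Proof of Theorem \ref{t-explicit}]
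By Fact~\ref{f-mono} we may assume $|S|=k+n$. Encode $X\in\binom Sk$ by $g_1\leq\dots\leq g_n$ as in Section~\ref{s-split}. For $0\leq i\leq B$, let $n_i$ be the number of indices $u$ with $iL\leq g_u<(i+1)L$. Then $n_0+\dots+n_B=n$.

Fix $n_0,\dots,n_B$. The values $g_u$ in different intervals can then be chosen independently, in at most $L^{n_i}$ ways in the $i$-th interval. By \eqref{e-x}, the set $X_i$ depends only on the choice in the $i$-th interval. So the sum of $\rho(X)$ over these sets $X$ is a product of $B+1$ factors, the $i$-th of which has absolute value at most $L^{n_i}$. If $i<B$ and $n_i=1$, the factor is a sum of the form in Lemma~\ref{l-one}, so its absolute value is at most $3L/T$.

Summing over $n_0,\dots,n_B$, we see that $|\sum_X\rho(X)|$ is at most $L^n$ times the coefficient of $z^n$ in
\[
F(z)=\Bigl(1+\frac{3z}{T}+\frac{z^2}{1-z}\Bigr)^{B}\frac1{1-z}.
\]
All coefficients of $F$ are nonnegative and $T\geq 2$, so this coefficient is at most
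\[
T^nF(1/T)\leq 2T^n\exp(5B/T^2).
\]
By the choice of $T$, we have $B\leq k/L=nx/T^4\leq nT^2$ and $LT=2lT^5\leq 2l\cdot 32x^{5/6}$. Also $\binom{k+n}{n}\geq(k/n)^n=(2lx)^n$. Therefore
\[
\disc(\rho,S)\leq 2\,\bigl(32e^5x^{-1/6}\bigr)^n.
\]
Since $x\geq k/(10nh)$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{p-upper}}

The argument bounds the least singular value of an inclusion matrix. It is a quantitative form of Gottlieb's theorem~\cite{gottlieb}, and we include it for completeness.

Let $m=k+n$ and $N=2kn+k$, and let $\gamma:\binom{[N]}{k}\to\{-1,1\}$. Two $k$-sets with $i$ common elements are contained together in
\[
\binom{N-2k+i}{N-m}=\sum_{j=0}^k\binom{N-2k}{N-m-j}\binom ij
\]
sets of size $m$, by Vandermonde's identity. Since $\binom ij$ counts their common $j$-subsets,
\[
\sum_{|S|=m}\Bigl(\sum_{X\subseteq S}\gamma(X)\Bigr)^2
=\sum_{j=0}^k\binom{N-2k}{N-m-j}\sum_{|J|=j}\Bigl(\sum_{X\supseteq J}\gamma(X)\Bigr)^2
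\geq\binom{N-2k}{n}\binom Nk,
\]
where we kept only the term $j=k$.

Next, $\binom Nm\binom mk=\binom Nk\binom{N-k}{n}$. The ratio $\binom{N-2k}{n}/\binom{N-k}{n}$ is the probability that a random $n$-subset of an $(N-k)$-set avoids $k$ given points. It is thus at least $1-kn/(N-k)=\frac12$. Hence the average of $(\sum_{X\subseteq S}\gamma(X))^2$ over all $m$-sets $S$ is at least $\frac12\binom mk$, and some $S$ has $\disc(\gamma,S)\geq(2\binom mk)^{-1/2}$. \qed

\section{Conclusions and open problems}

For $n=o(k)$ we have found the discrepancy at which towers of unbounded height appear, up to a factor $1+o(1)$ in the exponent. We have not determined their height. Our lower bound on the height is $\Omega(\delta^{2/n}k/n)$ for $n\geq\log k$. At $\delta=2^{-\eps n}$ this has the same order as in \eqref{e-pr}, while Ramsey's theorem allows a height of about $k$. We also have not found the optimal exponent when $n$ is proportional to $k$.

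The loss comes from the factor $(48h)^n$ in Corollary~\ref{c-coll}. To avoid it, one would need either finer types or a coloring of types that cancels better than a random one. We were unable to decide the following question.

\begin{problem}
Is it true that for every $0<\eps<1/2$ there is $c>0$ such that
\[
R_k\Bigl(k+n;\tbinom{k+n}{n}^{-1/2+\eps}\Bigr)\geq\tw_{\lfloor ck\rfloor}(2)
\]
whenever $1\leq n\leq ck$?
\end{problem}

\end{document}
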